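\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\chiinf}{\chi_{\inf}}
\newcommand{\chisup}{\chi_{\sup}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Kcon}{K_{\mathrm{con}}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}

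\begin{document}

\title[Geometric pressure by counting cylinders]{Geometric pressure for multimodal maps by counting cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Przytycki and Rivera-Letelier on the thermodynamics of generalized multimodal maps. Between the condensation and freezing parameters the geometric pressure is real analytic, and the conformal measure and the equilibrium state are unique. For topologically exact maps the equilibrium state mixes exponentially and obeys the Central Limit Theorem. We obtain the Markov structure, the expansion and the distortion bounds together, from one elementary count of cylinders. No Koebe principle and no nice sets are needed, so the proof works for $C^2$ maps with no condition on periodic orbits. One assertion of the original statement, a uniform lower bound for the invariant density, is proved for $t\ge0$ and shown to be false in general for $t<0$.
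\end{abstract}

\maketitle
\tableofcontents

\section{Introduction. The main result}

The aim of this paper is a short proof of the main theorem of Przytycki and Rivera-Letelier \cite[Theorem A]{PR-L}. That theorem describes the pressure $P(t)$, the conformal measures and the equilibrium states of the potentials $-t\log|f'|$ for a generalized multimodal map $f$, with $t$ in the maximal interval $(t_-,t_+)$.

The proof has three steps.

\medskip
1. We code orbits by the intervals of monotonicity of $f$. A word is an \emph{obstruction} if its cylinder is not mapped onto the next cylinder, or is not exponentially small compared with its distance to the singular set $S$. Cylinders of one depth are disjoint, and $\int dx/\dist(x,S)$ diverges only logarithmically. So obstructions are few. This is our Key Lemma.

\medskip
2. We stop each orbit at the first moment at which no long obstruction ends. For a prescribed $\e>0$, this gives a Markov induced map with finitely many images and $O(e^{\e n})$ branches of time $n$. Its distortion is bounded by a geometric series. Every ergodic measure of entropy greater than $\e$ lifts to it.

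\medskip
3. For $t\in(t_-,t_+)$ and small $\e$, the number of branches times the largest weight of a branch decays exponentially. The standard theory of countable Markov shifts then applies.

\medskip
Bruin and Todd \cite{BT} and Pesin and Senti \cite{PS} treated restricted ranges of $t$ under growth conditions on critical orbits. Iommi and Todd \cite{IT} removed the growth conditions and showed that the pressure is $C^1$ for $t<t_+$. The proof in \cite{PR-L} uses nice couples, the Koebe principle for $C^3$ maps, the absence of wandering intervals, Ma\~n\'e's theorem, a comparison of several definitions of pressure, and Whitney decompositions. None of these appears below.

The closest earlier approach is that of Dobbs and Todd \cite{DT}. For maps with non-positive Schwarzian derivative they derive analyticity and statistical properties from induced maps with few branches, built on the Hofbauer extension and controlled by the Koebe principle. We share their strategy of counting branches, but need neither the extension nor a distortion theorem. Recent work on maps with critical points, such as \cite{DL} and \cite{Li}, treats bounded potentials.

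Apart from textbook ergodic theory and the perturbation theory of a simple eigenvalue, we use two general theorems on symbolic systems. They are stated in Subsection~\ref{ss:quoted}, and \cite{PR-L} relies on both as well. No result of \cite{PR-L} is used.

\subsection{Generalized multimodal maps and related notions}

Let $I\subset\R$ be a finite union of disjoint non-degenerate compact intervals, and let $f:I\to\R$ be of class $C^2$. Assume that every critical point $c$ is \emph{non-flat}: near $c$ we have $f(x)=\pm|\phi(x)|^\ell+f(c)$, with $\ell\ge2$ and $\phi$ a $C^2$ diffeomorphism vanishing at $c$. Put
\[
K:=\{x\in I: f^n(x)\in I\text{ for all }n\ge0\}.
\]
Following \cite{PR-L}, $f$ is a \emph{generalized multimodal map} if $K$ is infinite and $f|_K$ is topologically transitive. The map $f|_K$ is \emph{topologically exact} if every non-empty open subset of $K$ is mapped onto $K$ by some iterate.

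For an invariant probability $\nu$ on $K$, let $h_\nu$ be its entropy and $\chi_\nu:=\int\log|f'|\,d\nu$. Let $\chiinf$ and $\chisup$ be the infimum and the supremum of $\chi_\nu$. Define
\[
P(t):=\sup_\nu\,(h_\nu-t\chi_\nu),\qquad \beta(t):=\max\{-t\chiinf,-t\chisup\},
\]
\[
t_-:=\inf\{t:P(t)+t\chisup>0\},\qquad t_+:=\sup\{t:P(t)+t\chiinf>0\}.
\]
A measure attaining $P(t)$ is an \emph{equilibrium state}.

A non-zero finite Borel measure $\mu$ on $K$ is \emph{$(t,p)$-conformal} if
\begin{equation}\label{e:conformal}
\mu(f(A))=\int_A e^p|f'|^t\,d\mu
\end{equation}
for every Borel set $A\subset K$ on which $f$ is injective. We use the conventions $0\cdot\infty=0$ and $0^0=1$. In particular null sets have null images, as \cite{PR-L} requires.

The \emph{conical set} $\Kcon$ consists of the points $x\in K$ with the following property. For some $\delta>0$ and infinitely many $n$, the component $W\ni x$ of $f^{-n}(B(f^n(x),\delta))$ is mapped by $f^n$ diffeomorphically onto that ball, and $f^n(W\cap K)=f^n(W)\cap K$.

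\subsection{Statement of Theorem A}

\begin{thmA}
Let $f$ be a generalized multimodal map with $\htop(f|_K)>0$. Then $t_-<0<t_+$, and the following hold.
\begin{description}
\item[1. Pressure] $P$ is real analytic on $(t_-,t_+)$. Moreover $P(t)=-t\chisup$ for $t\le t_-$, and $P(t)=-t\chiinf$ for $t\ge t_+$.

\item[2. Conformal measure] Let $t\in(t_-,t_+)$. The least $p$ admitting a $(t,p)$-conformal measure is $P(t)$, and there is exactly one $(t,P(t))$-conformal probability $\mu_t$. It has no atoms, is ergodic, is positive on non-empty open subsets of $K$, and gives full measure to $\Kcon$.

\item[3. Equilibrium state] For $t\in(t_-,t_+)$ there is exactly one equilibrium state $\rho_t$. It is ergodic and equivalent to $\mu_t$. If $t\ge0$, then $d\rho_t/d\mu_t$ is almost everywhere bounded below by a positive constant. If $t<0$, this holds outside each neighbourhood of a certain finite set of postcritical points.

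If $f|_K$ is topologically exact, then $\rho_t$ is mixing, and Lipschitz observables have exponential decay of correlations and satisfy the Central Limit Theorem.
\end{description}
\end{thmA}

As usual, the variance in the Central Limit Theorem may be zero.

\subsection{Complementary remarks}

\

1. In \cite{PR-L} the map is assumed to be $C^3$, with all periodic orbits in $K$ hyperbolic repelling. Neither assumption is needed here.

\smallskip
2. The statement in \cite{PR-L} asserts the uniform lower bound on the density for negative $t$ too. This is the only assertion that we do not prove, and it is false.

\begin{exem}
Let $f(x)=1-2x^2$ on $K=[-1,1]$. This map satisfies all the hypotheses of \cite{PR-L}. For $u(x):=\sqrt{1-x^2}$ we have $|f'|\,u=2\,u\circ f$. Hence, for $t>-1$, the measure $u^{t-1}dx$ is finite and $(t,(1-t)\log2)$-conformal.

Take $\max\{t_-,-1\}<t<0$. Part 2 gives $P(t)\le(1-t)\log2$. The invariant measure $dx/(\pi u)$ has entropy and Lyapunov exponent $\log 2$, so equality holds and this measure is $\rho_t$. Therefore $d\rho_t/d\mu_t$ is a constant multiple of $u^{|t|}$, which tends to $0$ at $\pm1$.
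\end{exem}

3. Several ideas are borrowed. Obstructions of type (O1) below are Buzzi's left constraints \cite{Buz}, which go back to Hofbauer's Markov diagram \cite{Hof}. Splitting a word into a good part and obstructions of small entropy follows \cite{Buz} and Climenhaga and Thompson \cite{CT}. Climenhaga \cite{Cli} builds towers in this way for H\"older potentials on shifts. Our stopping times resemble the hyperbolic times of \cite{ABV}, although their existence has a different cause. Lifting measures through the natural extension is classical; see \cite{Hof} and \cite[Appendix B]{PR-L}. The first step of our Appendix follows an argument in \cite[Appendix A]{PR-L}, credited there mostly to Misiurewicz.

What we have not seen elsewhere is the treatment of distortion as one more obstruction to be counted, type (O2), and the use of two word lengths in Lemma~\ref{l:paths}.

\section{Preliminaries}

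From now on $f$ is as in Theorem A. Fix $L\ge2$ with $|f'|\le L$, and let $S:=\Crit(f)\cup\partial I$, a finite set. Non-flatness gives a constant $A$ with
\begin{equation}\label{e:nonflat}
|f''(x)/f'(x)|\le A/\dist(x,S)\qquad(x\in I\setminus S).
\end{equation}
We often use the maximality of $K$: if $x\in I$ and $f(x)\in K$, then $x\in K$.

\subsection{Covering property and Lyapunov exponents}

The following topological fact is proved in the Appendix.

\begin{lemm}\label{l:cover}
We have $f(K)=K$. For every open set $U$ meeting $K$ there is $J$ such that $K=\bigcup_{j=0}^Jf^j(U\cap K)$.
\end{lemm}

The first inequality of the next lemma is due to Przytycki \cite{P}.

\begin{lemm}\label{l:chi}
$\chiinf\ge0$, and $\limsup_n\frac1n\log\sup_K|(f^n)'|\le\chisup$.
\end{lemm}

\begin{proof}
Suppose that an ergodic $\nu$ has $\chi_\nu<0$. Then $\int\log(|f'|+\delta)\,d\nu<0$ for some $\delta>0$, so $\Pi_n:=\prod_{j<n}(|f'(f^jx)|+\delta)\to0$ for some $x\in K$. Let $U$ be a small enough interval around $x$. The uniform continuity of $f'$ and induction give $f^n(U\cap K)\subset B(f^nx,\Pi_n|U|)$. By Lemma~\ref{l:cover}, $K=\bigcup_{j\le J}f^{n+j}(U\cap K)$ for all $n$. So $K$ has at most $J+1$ points, a contradiction.

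For the second inequality, take a limit of the empirical measures of orbit segments maximizing $|(f^n)'|$, and use the upper semicontinuity of $\log|f'|$.
\end{proof}

\subsection{Words and cylinders}

The \emph{laps} are the components of $I\setminus S$. Let $d$ be their number. For a string $w=a_0\dots a_{n-1}$ of laps, the \emph{cylinder} of depth $n$ is
\[
Z_w:=\{x:f^j(x)\in a_j\text{ for }0\le j<n\}.
\]
We call $w$ a \emph{word} if $Z_w$ meets $K$, and we consider cylinders of words only. Subwords of words are words. Each $Z_w$ is an open interval on which $f^n$ is a diffeomorphism, and $f^n(Z_w\cap K)=f^n(Z_w)\cap K$. We write $w[a,b)$ for the subword in positions $a,\dots,b-1$. Likewise $x[a,b)$ denotes a part of the itinerary of an orbit that avoids $S$.

\begin{lemm}\label{l:SMB}
Let $\nu$ be a non-atomic ergodic invariant probability on $K$. Then the laps form a generator for $\nu$.

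Suppose also that $h_\nu>\e$, and let $\cW$ be a family containing $O(e^{\e n})$ words of length $n$. Then, for almost every two-sided orbit in the natural extension, only finitely many of the words $x[0,n)$ and $x[-n,0)$ belong to $\cW$.
\end{lemm}

\begin{proof}
The points with a given itinerary form an interval, and only countably many of these intervals are non-degenerate. If one had positive measure, an iterate of $f$ would map it monotonically into itself. Its recurrent points would then be periodic, and $\nu$ would be atomic. So the laps generate.

Fix $\e<h<h_\nu$. By the Shannon--McMillan--Breiman theorem, almost surely the cylinders of $x[0,n)$ and $x[-n,0)$ have measure at most $e^{-hn}$ for large $n$. The cylinders of depth $n$ from $\cW$ that satisfy this bound have total measure $O(e^{(\e-h)n})$. Apply the Borel--Cantelli lemma.
\end{proof}

Thus $h_\nu\le\log d$ and $0\le\chi_\nu\le\log L$ for every invariant probability $\nu$. So $P$ is finite, convex and continuous. The function $P(t)+t\chiinf$ is non-negative and non-increasing, and $P(t)+t\chisup$ is non-negative and non-decreasing. Both equal $\htop(f|_K)>0$ at $t=0$. This proves $t_-<0<t_+$, the formulas for $P$ outside $(t_-,t_+)$, and
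\begin{equation}\label{e:gap}
0<P(t)-\beta(t)\le\htop(f|_K)\qquad(t_-<t<t_+).
\end{equation}

\subsection{Two results on symbolic systems}\label{ss:quoted}

Let $\Sigma$ be the space of infinite paths in a strongly connected directed graph with finitely many vertices and countably many edges, and let $\sigma$ be the shift. Its incidence matrix is finitely irreducible in the sense of \cite{MU}. Fix $\gamma\in(0,1)$. A function on $\Sigma$ is \emph{H\"older} if it varies by $O(\gamma^r)$ on the cylinders given by $r\ge1$ edges.

\begin{theo}[{\cite[Theorems 2.2.9, 2.4.6 and Corollary 2.7.5]{MU}}]\label{t:MU}
Let $\Phi$ be H\"older, with $\sum_e\sup_{[e]}e^\Phi<\infty$. Then the pressure
\[
\sP:=\lim_{r\to\infty}\frac1r\log\sum_{e_1\dots e_r}\ \sup_{[e_1\dots e_r]}\exp\sum_{i<r}\Phi\circ\sigma^i
\]
is finite. Put $\cL g(\omega):=\sum_e e^{\Phi(e\omega)}g(e\omega)$.
\begin{enumerate}
\item There is a probability $m$, positive on cylinders, with $\cL^*m=e^{\sP}m$. There is an ergodic invariant probability $\eta$ with $d\eta/dm$ bounded away from $0$ and $\infty$.
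\item If $\Phi\in L^1(\eta)$, then $\eta$ is the unique maximizer of $h_{\eta'}(\sigma)+\int\Phi\,d\eta'$ among the invariant probabilities $\eta'$ with $\Phi\in L^1(\eta')$. The maximum is $\sP$.
\item If $\sigma$ is topologically mixing, then $e^{\sP}$ is a simple isolated eigenvalue of $\cL$ on the Banach space of bounded H\"older functions.
\end{enumerate}
\end{theo}

For the second result, let $(\Delta,m)$ be a finite measure space with a countable partition $\{\Delta_i\}$. Let $G$ map each $\Delta_i$ bijectively onto $\Delta$, non-singularly in both directions. Let $s(x,y)$ be the least $n\ge0$ for which $G^nx$ and $G^ny$ lie in different $\Delta_i$, and assume that it is finite for $x\neq y$. Let $R\ge1$ be an integer function, constant on each $\Delta_i$. The \emph{tower} is $\{(x,j):0\le j<R(x)\}$, with a copy of $m$ on each level. Its map sends $(x,j)$ to $(x,j+1)$, or to $(Gx,0)$ from the top level.

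\begin{theo}[{Young \cite[Theorems 1, 3 and 4]{Y}}]\label{t:Young}
Suppose that $\gcd R=1$, that $m(R>n)$ decays exponentially, and that the logarithm of the Jacobian of $G$ differs by $O(\gamma^{s(Gx,Gy)})$ at points $x,y$ of the same $\Delta_i$. Then the tower has a mixing absolutely continuous invariant probability. For it, bounded functions with $|\psi(x,j)-\psi(y,j)|=O(\gamma^{s(x,y)})$ have exponential decay of correlations and satisfy the Central Limit Theorem.
\end{theo}

\section{An inducing scheme with few branches}\label{s:scheme}

Fix $0<\e<\htop(f|_K)$, and put $\theta:=e^{-\e/2}$ and $\lambda:=\theta^{-1/2}$. Constants may depend on $f$ and $\e$, and later on $t$.

\subsection{Bad and good words}

\begin{defi}
A word $w$ of length $n\ge2$ is an \emph{obstruction} if at least one of the following holds:
\begin{itemize}
\item[(O1)] $f(Z_w)\ne Z_{w[1,n)}$;
\item[(O2)] $|Z_w|>\theta^n\dist(Z_w,S)$.
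\end{itemize}
\end{defi}

The next lemma is proved in Section~\ref{s:key}, from the definitions alone.

\begin{lemm}[Key Lemma]\label{l:key}
The number $b_n$ of obstructions of length $n$ is $O(ne^{\e n/2})$.
\end{lemm}

Fix $k\ge1$ with $\sum_{n>k}b_ne^{-\e n}\le1$. A word is \emph{bad} if it is an obstruction of length greater than $k$. It is \emph{good} if none of its suffixes, itself included, is bad. Suffixes of good words are good.

The number $c_n$ of concatenations of bad words with total length $n$ satisfies $c_0=1$ and $c_n\le\sum_{k<j\le n}b_jc_{n-j}$. By induction,
\begin{equation}\label{e:concat}
c_n\le e^{\e n}.
\end{equation}

\begin{lemm}\label{l:good}
For each $l\ge k$ there is $C_l\ge1$ with the following property. Let $w$ be a good word of length $n+l$, with $n\ge0$, and let $v$ be its suffix of length $l$. Then $f^n$ maps $Z_w$ onto $Z_v$, and for $x,y\in Z_w$ and $0\le j\le n$,
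\[
|f^jx-f^jy|\le C_l\theta^{n-j}|f^nx-f^ny|,\qquad
\Bigl|\log\frac{(f^n)'(x)}{(f^n)'(y)}\Bigr|\le C_l|f^nx-f^ny|.
\]
\end{lemm}

\begin{proof}
Let $W_j$ be the cylinder of $w[j,n+l)$. For $j<n$ this suffix is not an obstruction, so
\[
f(W_j)=W_{j+1},\qquad |W_j|\le\theta^{n-j}\dist(W_j,S).
\]
By \eqref{e:nonflat}, $\log|f'|$ varies by at most $A\theta^{n-j}$ on $W_j$. Hence each map $f^{n-j}:W_j\to Z_v$ has distortion at most $D:=e^{A/(1-\theta)}$. It follows that
\[
|f^jx-f^jy|\le D\,\frac{|W_j|}{|Z_v|}\,|f^nx-f^ny|
\le\frac{D\theta^{n-j}}{|Z_v|}\dist(W_j,S)\,|f^nx-f^ny|.
\]
There are finitely many $v$, so the first inequality follows. For the second, apply \eqref{e:nonflat} again and sum over $j<n$.
\end{proof}

Fix $N\ge1$ with $\lambda^N\ge C_k$. Taking $j=0$ and $l=k$, we see that on the cylinder of a good word of length $n+k$,
\begin{equation}\label{e:expand}
|(f^n)'|\ge C_k^{-1}\lambda^{2n},\quad\text{and hence}\quad|(f^n)'|\ge\lambda^n\ \text{ if }n\ge N.
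\end{equation}

\subsection{The induced map}

Put $q:=k+N$. We define a directed graph. Its \emph{vertices} are the words of length $q$. Its \emph{edges} are the good words of length greater than $q$ that have no good proper prefix of length greater than $q$. An edge $e$ goes from its first $q$ letters to its last $q$ letters, and its \emph{time} is $\tau(e):=|e|-q$.

A path $\omega=e_1\dots e_r$ \emph{spells} the word obtained by overlapping consecutive edges in their common vertex. A path with no edges spells its vertex. Write $Z_\omega$ for the cylinder of this word, and $\tau(\omega):=\sum\tau(e_i)$. If $\omega$ ends at $v$, then Lemma~\ref{l:good} shows that $f^{\tau(\omega)}$ maps $Z_\omega$ diffeomorphically onto $Z_v$. Denote its inverse by $\phi_\omega$. No edge is a prefix of another, so two paths have disjoint cylinders unless one extends the other.

On $Z_e$ put $\tau:=\tau(e)$ and $F:=f^{\tau(e)}$. Outside these cylinders put $\tau:=\infty$. Let $\Lambda$ be the set of points of $K$ whose grand orbit under $f|_K$ avoids both $S$ and $\{\tau=\infty\}$. This Borel set is completely invariant, so all iterates of $F$ are defined on it. For $x\in\Lambda$ let
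\[
\cT(x):=\{0,\ \tau(x),\ \tau(x)+\tau(Fx),\ \dots\}.
\]
These are the $n$ for which $x[0,n+q)$ is spelled by a path.

\begin{lemm}\label{l:comb}
\
\begin{enumerate}
\item There are $O(e^{\e n})$ edges of time $n$.
\item If $\nu$ is ergodic and $h_\nu>\e$, then $\nu(\Lambda)=1$. In particular $\Lambda\ne\emptyset$.
\item Every good word of length at least $q$ is spelled by a path.
\item For each edge $e$ there is a path $e^*$ with the same end, with $\tau(e^*)=\tau(e)-1$ and $f\circ\phi_e=\phi_{e^*}$. Hence, for $x\in\Lambda$ and $j\ge0$, the sets $\cT(x)$ and $j+\cT(f^jx)$ eventually coincide.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\cW$ be the family of words with no good prefix of length greater than $q$. From a word of $\cW$ we can remove bad suffixes, one after another, until at most $q$ letters remain. By \eqref{e:concat}, $\cW$ contains $O(e^{\e n})$ words of length $n$. An edge without its last letter belongs to $\cW$, which proves (1).

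If $\tau(x)=\infty$ and the orbit of $x\in K$ avoids $S$, then every $x[0,n)$ belongs to $\cW$. Apply Lemma~\ref{l:SMB} to the words of $\cW$ with their first $j$ letters deleted. Since the grand orbit of $S$ is countable, this gives $\nu(f^j(K\cap\{\tau=\infty\}))=0$ for every $j$. Preimages of null sets are null, and (2) follows.

Let $w$ be good and longer than $q$. Its shortest good prefix longer than $q$ is an edge $e$, and $w[\tau(e),|w|)$ is good. So (3) follows by induction on the length.

For (4), apply (3) to $e$ without its first letter. Then for $n\ge\tau(x)$ we have $n\in\cT(x)$ if and only if $n-1\in\cT(fx)$. Iterate this.
\end{proof}

Let $\cV$ be the set of vertices that can be reached from every vertex. Every edge starting in $\cV$ ends in $\cV$, and the subgraph $\cG$ spanned by $\cV$ is strongly connected. Put
\[
Y:=\Lambda\cap\bigcup_{v\in\cV}Z_v,\qquad\text{so that }F(Y)\subset Y.
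\]

\begin{lemm}\label{l:sink}
The $F$-orbit of every point of $\Lambda$ enters $Y$.
\end{lemm}

\begin{proof}
The $F$-orbit of $y\in\Lambda$ visits the cylinder of some vertex $v_*$ infinitely often. Let $v$ be any vertex. By Lemma~\ref{l:cover}, $y=f^j(x)$ for some $x\in Z_v\cap K$, and $x\in\Lambda$ by complete invariance. By Lemma~\ref{l:comb}(4), the $F$-orbit of $x$ also visits $Z_{v_*}$. So there is a path from $v$ to $v_*$, and $v_*\in\cV$.
\end{proof}

In particular $\cG$ has edges. So each vertex of $\cG$ is the end of an edge, and is therefore a good word.

A path need not spell a good word. The overlap $q$ was taken longer than $k$ so that expansion nevertheless survives along paths.

\begin{lemm}\label{l:paths}
There is $C$ such that for every path $\omega$ in $\cG$ of time $n$, all $x,y\in Z_\omega$ and $0\le j\le n$,
\begin{equation}\label{e:distortion}
|f^jx-f^jy|\le C\lambda^{j-n}|f^nx-f^ny|,\qquad
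\Bigl|\log\frac{(f^n)'(x)}{(f^n)'(y)}\Bigr|\le C|f^nx-f^ny|.
\end{equation}
Moreover, on the cylinder of every edge of $\cG$,
\begin{equation}\label{e:exponents}
C^{-1}e^{\tau\chiinf}\le|F'|\le Ce^{\tau\chisup}.
\end{equation}
\end{lemm}

\begin{proof}
Let $\omega$ spell $w$, and let $0=n_0<\dots<n_r=n$ be the times at which it is at a vertex. Put $m_i:=n_i+N$. The word $w[a,m_i+k)$ is good in two cases:
\begin{itemize}
\item $i=0$ and $0\le a\le m_0$, since it is then a suffix of the initial vertex;
\item $i\ge1$ and $m_{i-1}-N\le a\le m_i$, since it is then a suffix of the $i$-th edge.
\end{itemize}
Cut $[0,m_r]$ as follows. Put $a_0:=0$. While $a_s<m_r$, let $a_{s+1}$ be the least $m_i\ge a_s+N$, or $m_r$ if there is none. If $a_{s+1}=m_i$, then $i=0$ or $m_{i-1}<a_s+N$. So every word $w[a_s,a_{s+1}+k)$ is good, and all the pieces except possibly the last have length at least $N$. By \eqref{e:expand}, $|(f^{n+N})'|\ge C_k^{-1}\lambda^{n+N}$ on $Z_\omega$. Hence
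\[
|(f^n)'|\ge C_k^{-1}L^{-N}\lambda^n\quad\text{on }Z_\omega.
\]
Applied to the final parts of $\omega$, this gives the first inequality of \eqref{e:distortion} for $j=n_i$. Now apply Lemma~\ref{l:good} with $l=q$ to each edge. This gives the remaining $j$ and, on summing a geometric series, the second inequality.

Complete an edge $e$ of $\cG$ to a loop $\omega$ at a vertex $v$, using a path from a fixed finite list. The extension of $\phi_\omega$ to $\overline{Z_v}$ has a fixed point. It is periodic for $f$, so it lies in $K$ and its Lyapunov exponent lies in $[\chiinf,\chisup]$. The added path changes the time by a bounded amount and the derivative by a bounded factor. So \eqref{e:exponents} follows from \eqref{e:distortion}.
\end{proof}

\subsection{Invariant measures of the induced map}

Let $\Sigma$ be the space of infinite paths in $\cG$. By \eqref{e:distortion}, the closures of the cylinders along $\omega\in\Sigma$ shrink to a point $\pi(\omega)\in K$. Endpoints of cylinders form a countable set, and each has at most two preimages under $\pi$. Away from these, $\pi$ is injective and conjugates $\sigma$ to $F$. Also $Y\subset\pi(\Sigma)$. We therefore identify non-atomic measures on $\Sigma$ with their images under $\pi$.

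Let $\eta$ be a non-atomic ergodic invariant probability on $\Sigma$ with $\bar\tau:=\int\tau\,d\eta<\infty$. Then
\[
\widehat\eta:=\frac1{\bar\tau}\sum_{j\ge0}f^j_*(\eta|_{\{\tau>j\}})
\]
is a non-atomic ergodic $f$-invariant probability, and
\begin{equation}\label{e:Abramov}
\int\log|F'|\,d\eta=\bar\tau\chi_{\widehat\eta},\qquad h_\eta(F)=\bar\tau h_{\widehat\eta}.
\end{equation}
The first identity is the chain rule. The second is the generalized Abramov formula \cite{Z}, which can be seen here as follows. Since $\eta\le\bar\tau\widehat\eta$, the martingale theorem shows that $\eta(Z)/\widehat\eta(Z)$ has a finite positive limit along the cylinders $Z$ of $\eta$-almost every point. The partition into edges has finite entropy, by Lemma~\ref{l:comb}(1) and $\bar\tau<\infty$. Apply the Shannon--McMillan--Breiman theorem to both measures, noting that the first $r$ edges take time $r\bar\tau+o(r)$.

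\begin{lemm}\label{l:lift}
Every ergodic $\nu$ with $h_\nu>\e$ equals $\widehat\eta$ for some such $\eta$.
\end{lemm}

\begin{proof}
We work in the natural extension, with two-sided orbits $(x_n)$ in $\Lambda$. Call an integer $b$ a \emph{renewal time} if no bad word ends at position $b+q-1$ of the itinerary. An orbit without renewal times has $x[-n,0)$ equal to a concatenation of bad words for infinitely many $n$. By \eqref{e:concat} and Lemma~\ref{l:SMB}, such orbits form a null set. By ergodicity, renewal times are almost surely unbounded in both directions.

If $a<b$ and $b$ is a renewal time, then $x[a,b+q)$ is good. So $b\in a+\cT(x_a)$ by Lemma~\ref{l:comb}(3). Hence the sets $b+\cT(x_b)$, for $b$ a renewal time, are tails of one another. Their union $\cT$ depends equivariantly on the orbit, and the successor of $n\in\cT$ is $n+\tau(x_n)$.

Thus the set $\{0\in\cT\}$ has positive measure, and the first return time to it is $\tau(x_0)$. Restrict the measure to this set, normalize, and project by $(x_n)\mapsto x_0$. We obtain an ergodic $F$-invariant probability $\eta\ll\nu$. It is carried by $Y$, by Lemma~\ref{l:sink}. Kac's formula gives $\bar\tau<\infty$ and $\widehat\eta=\nu$.
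\end{proof}

In particular $\Sigma$ is uncountable.

\subsection{Pressure of the induced map}

Consider on $\Sigma$ the potential
\[
\Phi_{t,p}:=-t\log|F'|-p\tau,
\]
where $F'$ is extended continuously to the closure of each $Z_e$. It is H\"older by \eqref{e:distortion}. By \eqref{e:exponents}, $|\Phi_{t,p}|=O(\tau)$. By \eqref{e:exponents} and Lemma~\ref{l:comb}(1),
\begin{equation}\label{e:tail}
\sum_{\tau(e)=n}\ \sup_{[e]}e^{\Phi_{t,p}}=O\bigl(e^{(\e+\beta(t)-p)n}\bigr),
\end{equation}
locally uniformly in $t$. So Theorem~\ref{t:MU} applies on the open set
\[
\Omega:=\{(t,p):p>\beta(t)+\e\}.
\]
Denote the pressure by $\sP(t,p)$. The measures $m$ and $\eta$ of that theorem have no atoms, since $\eta$ is ergodic and has full support in an uncountable space. By \eqref{e:tail}, $\tau$ and $\Phi_{t,p}$ are $\eta$-integrable.

\begin{lemm}\label{l:analytic}
$\sP$ is real analytic on $\Omega$, and $\partial\sP/\partial p\le-1$.
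\end{lemm}

\begin{proof}
The term of $\cL$ given by an edge $e$ is an entire operator-valued function of $(t,p)\in\mathbb C^2$. By \eqref{e:distortion}, its norm on H\"older functions is $O(\sup_{[e]}|e^{\Phi_{t,p}}|)$, locally uniformly in $t$. By \eqref{e:tail}, $\cL$ is holomorphic near $\Omega$.

Suppose that $\sigma$ is mixing. The function $\sP$ is convex, hence continuous, and $e^{\sP}$ is a simple isolated eigenvalue of $\cL$. So it is analytic. If $\cG$ has period $s>1$, apply this argument to $\sigma^s$ on one cyclic class, where the pressure is $s\sP$.

The bound on the derivative follows from $\tau\ge1$.
\end{proof}

\section{Analyticity of the pressure. Conformal measures and equilibria}

In this section we prove Theorem A. Fix $t_0\in(t_-,t_+)$. By \eqref{e:gap} we can choose $0<\e<\htop(f|_K)$ so that
\begin{equation}\label{e:choice}
P(t)>\beta(t)+2\e
\end{equation}
for all $t$ near $t_0$. We consider only such $t$, and use the scheme of Section~\ref{s:scheme} for this $\e$. Let $m$ and $\eta$ be the measures of Theorem~\ref{t:MU} for $\Phi_{t,P(t)}$, and put $\rho_t:=\widehat\eta$.

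\subsection{Analyticity and uniqueness of the equilibrium state}

\begin{prop}\label{p:zero}
We have $\sP(t,P(t))=0$, and $\rho_t$ is the only equilibrium state.
\end{prop}

\begin{proof}
By \eqref{e:Abramov}, for every measure $\eta'$ to which that formula applies,
\begin{equation}\label{e:free}
h_{\eta'}(F)+\int\Phi_{t,p}\,d\eta'=\bigl(h_{\widehat{\eta'}}-t\chi_{\widehat{\eta'}}-p\bigr)\int\tau\,d\eta'.
\end{equation}
Taking $\eta'=\eta$ and $p=P(t)$ gives $\sP(t,P(t))\le0$.

Let $\beta(t)+\e<p<P(t)$, and choose an ergodic $\nu$ with $h_\nu-t\chi_\nu>p$. Then $h_\nu>p-\beta(t)>\e$. By Lemma~\ref{l:lift} and \eqref{e:free}, $\sP(t,p)>0$. Letting $p\to P(t)$ gives $\sP(t,P(t))=0$. Now \eqref{e:free} shows that $\rho_t$ is an equilibrium state.

Any ergodic equilibrium state has entropy at least $P(t)-\beta(t)>\e$. So it lifts, and by \eqref{e:free} its lift is a maximizer for $\Phi_{t,P(t)}$. By Theorem~\ref{t:MU}(2) the lift is $\eta$. The ergodic decomposition finishes the proof.
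\end{proof}

By Lemma~\ref{l:analytic} and the Implicit Function Theorem, $P$ is real analytic near $t_0$. This completes part 1 of Theorem A. From now on we write $P=P(t)$.

\subsection{The conformal measure}

\

\step{Construction}
Since $h_{\rho_t}>\e$, we have $\rho_t(\Lambda)=1$. So $\eta$ and $m$ are carried by $Y$. The equation $\cL^*m=m$ says that
\begin{equation}\label{e:Fconf}
m(\phi_\omega(B))=\int_Be^{-P\tau(\omega)}|\phi_\omega'|^t\,dm
\end{equation}
for every path $\omega$ in $\cG$ and every Borel set $B\subset Z_v\cap\Lambda$, where $v$ is the end of $\omega$.

An \emph{entrance path} is a path whose last vertex is its only vertex in $\cV$. By Lemma~\ref{l:sink}, the sets $Z_\omega\cap\Lambda$ of entrance paths partition $\Lambda$. Extend $m$ to these sets by \eqref{e:Fconf}, and put $m(K\setminus\Lambda):=0$. An edge starting outside $\cV$, followed by an entrance path, is again an entrance path. So \eqref{e:Fconf} now holds for every edge, and hence for every path.

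Let $A=\phi_e(B)\subset\Lambda$ for an edge $e$. By Lemma~\ref{l:comb}(4), $f(A)=\phi_{e^*}(B)$, and therefore
\[
m(f(A))=\int_Be^{P}|f'\circ\phi_e|^t\,e^{-P\tau(e)}|\phi_e'|^t\,dm=\int_Ae^P|f'|^t\,dm.
\]
The cylinders of the edges partition $\Lambda$, and $K\setminus\Lambda$ is an invariant null set. So $m$ satisfies \eqref{e:conformal} with $p=P$.

\step{Finiteness}
By Lemma~\ref{l:cover} and complete invariance, there is $J$ with
\begin{equation}\label{e:coverY}
\Lambda=\bigcup_{j=0}^Jf^j(Y).
\end{equation}
Since $m(f^j(Y))\le e^{jP}\int_Y|(f^j)'|^t\,dm$, it suffices to bound these integrals for $j\le J$. For $t\ge0$ the integrand is bounded.

For $t<0$, partition $Y$ by the paths $\omega$ in $\cG$ with $J$ edges. There are $O(n^Je^{\e n})$ of them of time $n$, and $n\ge J$. By \eqref{e:Fconf}, the chain rule and Lemma~\ref{l:chi},
\[
\int_{Z_\omega}|(f^j)'|^t\,dm\le e^{-Pn}\sup_K|(f^{n-j})'|^{-t}=O\bigl(e^{(\beta(t)+\e-P)n}\bigr).
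\]
The sum over $\omega$ converges by \eqref{e:choice}.

Thus $\mu_t:=m/m(K)$ is a $(t,P)$-conformal probability. It has no atoms, by construction.

\step{Minimality and uniqueness}
Let $m'$ be $(t,p)$-conformal, with $p\le P$. Null sets have null images, so by Lemma~\ref{l:cover} the measure $m'$ is positive on non-empty open subsets of $K$. This applies in particular to $\mu_t$.

The measure $m'$ satisfies \eqref{e:Fconf} with $p$ in place of $P$, for all Borel $B\subset Z_v\cap K$, and $m'(Z_v)>0$ for each vertex $v$. By \eqref{e:distortion}, there is $c>0$ such that
\begin{equation}\label{e:dominate}
m'(Z_\omega)\ge c\,e^{(P-p)\tau(\omega)}m(Z_\omega)
\end{equation}
for all paths $\omega$ in $\cG$. Summing over the paths with $r$ edges gives $m'(K)\ge c\,e^{(P-p)r}$ for every $r$. Hence $p=P$.

For an open set $O\subset\R$, the set $O\cap Y$ is covered by pairwise disjoint cylinders $Z_\omega\subset O$ of paths in $\cG$. So \eqref{e:dominate} and outer regularity give $m'\ge c\,m$ on Borel subsets of $Y$. Pulling back along entrance paths gives $m'\ge c\,m$ on $K$.

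Take the largest $c$ with this property. If $m'-c\,m$ were non-zero, it would be $(t,P)$-conformal. It would then dominate a positive multiple of $m$, contradicting the choice of $c$. So $m'$ is a multiple of $\mu_t$.

The restriction of $\mu_t$ to a completely invariant set of positive measure is conformal. By uniqueness that set has full measure, so $\mu_t$ is ergodic.

\step{Conical points}
Choose $v\in\cV$ and a compact set $Q\subset Z_v$ with $\eta(Q)>0$. Fix $0<\delta<\dist(Q,\partial Z_v)$. By the ergodicity of $\eta$ and \eqref{e:Fconf}, the $F$-orbit of $\mu_t$-almost every $x$ visits $Q$ infinitely often. At each visit, the corresponding $\phi_\omega$ pulls the ball of radius $\delta$ back to $x$ diffeomorphically, and preimages of points of $K$ lie in $K$. So $x\in\Kcon$. This proves part 2.

\subsection{Properties of the equilibrium state}

\

\step{The density}
The Jacobian $e^P|f'|^t$ is positive on $\Lambda$, so preimages of $\mu_t$-null sets are $\mu_t$-null. Since $\eta\ll\mu_t$, we get $\rho_t\ll\mu_t$. Put $g:=d\rho_t/d\mu_t$. From $\rho_t\ge\eta/\bar\tau$ we obtain $c>0$ with $g\ge c$ almost everywhere on $Y$.

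If $f^j$ is injective on $A\subset Y$, then $\rho_t(f^j(A))\ge\rho_t(A)\ge c\,\mu_t(A)$. By conformality,
\[
g(f^j(y))\ge c\,e^{-jP}|(f^j)'(y)|^{-t}\qquad\text{for almost every }y\in Y.
\]
By \eqref{e:coverY} we need only $j\le J$. In particular $g>0$ almost everywhere. For $t\ge0$ the right side is bounded below, because $|f'|\le L$. For $t<0$ it is bounded below, by compactness, when $f^j(y)$ is outside a given neighbourhood of the finite set $\bigcup_{i=1}^Jf^i(\Crit(f)\cap K)$.

\step{A tower with exponential tails}
Fix $v\in\cV$. Let $\Delta$ be the set of points of $Y\cap Z_v$ that return to $Z_v$ infinitely often under $F$. It has full $m$-measure in $Z_v$. Let $G=f^R$ be the first return map of $F$ to $\Delta$, and partition $\Delta$ by the first return loops at $v$. Each element is mapped bijectively onto $\Delta$, with Jacobian $e^{PR}|(f^R)'|^t$. By \eqref{e:distortion}, the separation and distortion conditions of Theorem~\ref{t:Young} hold with $\gamma=1/\lambda$. The same estimate shows that $(x,j)\mapsto\psi(f^jx)$ is an admissible observable whenever $\psi$ is Lipschitz.

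By \eqref{e:Fconf} and \eqref{e:distortion}, $m(Z_{\omega\omega'})$ is uniformly comparable to $m(Z_\omega)m(Z_{\omega'})$ for composable paths in $\cG$. This has two consequences.
\begin{itemize}
\item Every vertex is joined to $v$ by a path from a fixed finite list. So the points that have not returned to $v$ after $r$ edges have measure $O(\kappa^r)$, for some $\kappa<1$.
\item By \eqref{e:tail} and \eqref{e:choice}, $\sum_ee^{\e\tau(e)}m(Z_e)<\infty$, the sum being over the edges of $\cG$. So, for some $M$, the sum of $e^{\e\tau(\omega)}m(Z_\omega)$ over the paths with $r\ge1$ edges is at most $M^r$.
\end{itemize}
Hence $m(R>n)\le O(\kappa^r)+M^re^{-\e n}$ for all $r\ge1$. Taking $r=\lceil\alpha n\rceil$ with $\alpha>0$ small shows that $m(R>n)$ decays exponentially.

\step{Mixing and statistical properties}
Suppose that $f|_K$ is topologically exact. Choose $n$ with $f^n(Z_v\cap K)=K$. Then also $f^{n+1}(Z_v\cap K)=K$. Given $y\in\Delta$, there are therefore $x,x'\in Z_v\cap\Lambda$ with $f^n(x)=f^{n+1}(x')=y$.

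Take a large $s\in\cT(y)$ with $f^s(y)\in Z_v$. By Lemma~\ref{l:comb}(4), $n+s\in\cT(x)$ and $n+s+1\in\cT(x')$. So there are loops at $v$ of two consecutive times. Every loop is a concatenation of first return loops, so $\gcd R=1$.

Theorem~\ref{t:Young} now applies. The map $(x,j)\mapsto f^j(x)$ sends the invariant measure of the tower to an $f$-invariant probability that is absolutely continuous with respect to $\mu_t$. This probability is $\rho_t$, because $\rho_t$ is ergodic and equivalent to $\mu_t$. Mixing, exponential decay of correlations and the Central Limit Theorem pass to this factor. This proves part 3. \qed

\section{Proof of Key Lemma. Counting obstructions}\label{s:key}

\step{Type \textup{(O1)}}
Write $w=aw'$, where $a$ is a lap. Then $f(Z_w)=f(a)\cap Z_{w'}$. If this differs from $Z_{w'}$, then $Z_{w'}$ contains an endpoint of the interval $f(a)$. Cylinders of one depth are disjoint, so there are at most $2d$ such words of each length.

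\step{Type \textup{(O2)}, cylinders close to $S$}
Fix $l$ with $2^{1/l}\le\theta^{-1}$. Let $\delta$ be the least length of a cylinder of depth at most $l$. An interval of length at most $\delta$ meets at most two cylinders of any given depth at most $l$.

Put $r_n:=\delta L^{-n}/2$, and let $T:=(s-r_n,s+r_n)$ with $s\in S$. For every cylinder $Z$ of depth $j<n$, the interval $f^j(T\cap Z)$ has length at most $\delta$. So the number of cylinders meeting $T$ at most doubles when the depth increases by $l$. Hence at most
\[
\#S\cdot2^{\lceil n/l\rceil}=O(\theta^{-n})
\]
cylinders of depth $n$ are at distance less than $r_n$ from $S$.

\step{Type \textup{(O2)}, the other cylinders}
If $Z$ has depth $n$ and satisfies (O2), then
\[
\int_Z\frac{dx}{\dist(x,S)}\ge\frac{|Z|}{\dist(Z,S)+|Z|}\ge\frac{\theta^n}2.
\]
The cylinders at distance at least $r_n$ from $S$ are disjoint. So the sum of these integrals over them is at most
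\[
\int_{\{x\in I:\ \dist(x,S)\ge r_n\}}\frac{dx}{\dist(x,S)}\le2\,\#S\,\log\frac{\diam I}{r_n}=O(n).
\]
Hence $O(n\theta^{-n})$ of them satisfy (O2). Adding the three counts gives $b_n=O(ne^{\e n/2})$. \qed

\appendix
\section{On topological transitivity}

We prove Lemma~\ref{l:cover}. By transitivity $f(K)$ is dense in $K$, so $f(K)=K$. An isolated point of $K$ would be periodic with a dense orbit, so there is none. By Baire's theorem there is a dense orbit $(x_n)$. Its points are distinct and all its tails are dense, so we may assume that it avoids $S$.

It suffices to show, for an open interval $U$ meeting $K$, that finitely many of the sets $f^j(U\cap K)$ cover all but finitely many points of $K$. Indeed, the corresponding union for $\overline U$ is then compact and dense, so it equals $K$. Every open set meeting $K$ contains such a $\overline U$. We may also assume that $x_0\in U$.

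\step{Step 1. The images of $U$ omit only finitely many points}
Define open subsets of $\R$ by
\[
U_0:=U,\qquad U_{n+1}:=f(U_n\cap(I\setminus S)),\qquad V:=\bigcup_nU_n.
\]
Then $x_n\in U_n$, and $U_n\cap K\subset f^n(U\cap K)$ by maximality. Consider the sequence of components of $V$ containing $x_0,x_1,\dots$. It includes every component that meets $K$.

Mark the component of $x_0$ and the components containing a point of $S$. An unmarked component meeting $K$ lies in a lap, so it is mapped into a single component. A marked component is mapped into finitely many components. The sequence returns to marked components infinitely often. Each excursion between two returns is determined by its first step, for which there are finitely many choices. So only finitely many components of $V$ meet $K$.

As $V\cap K$ is dense in $K$, the set $K\setminus V$ consists of endpoints of these components. It is therefore finite.

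\step{Step 2. One-sided neighbourhoods}
A \emph{side} is a point of $K$ together with a direction from which it is accumulated by $K$. A small one-sided neighbourhood of a side lies in a lap, so $f$ acts on sides. Every side has a preimage: let $x_n$ tend to it along a subsequence, and pass to a further subsequence along which $x_{n-1}$ is monotone.

Call a side \emph{covered} if some $f^n(U\cap K)$ contains the intersection of $K$ with a punctured one-sided neighbourhood of it. Images of covered sides are covered. By Step 1 the set $\cU$ of uncovered sides is finite. Since $f^{-1}(\cU)\subset\cU$ and every side has a preimage, $f$ permutes $\cU$ and $f^{-1}(\cU)=\cU$.

Suppose that $\cU$ contains a side, say the right side of $x$, and let $r$ be its period. This side is its own only preimage under $f^r$. Consider the times $n$ at which $x_n>x$ is closer to $x$ than every earlier point of the orbit lying to the right of $x$. Along these times $x_n$ tends to our side, and therefore so does $x_{n-r}$. For large such $n$ we get $x<x_n<x_{n-r}$, and $f^r$ maps $T:=(x,x_{n-r})$ onto $(x,x_n)\subset T$.

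A tail of the dense orbit then stays in $\bigcup_{j<r}f^j(T)$. Since $T$ is arbitrarily short, $K$ is the finite orbit of $x$, a contradiction.

So every side is covered. By compactness, finitely many of the sets $f^j(U\cap K)$ cover all but finitely many points of $K$. \qed

\end{document}
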